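\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ind}{\operatorname{ind}}

\numberwithin{equation}{section}
\newtheorem*{main}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{Viterbo's theorem by rescaling the cotangent fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $Q$ be a closed manifold of dimension $n$. The Floer cohomology of a
Hamiltonian on $T^*Q$ which is linear at infinity depends on its slope, and the
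direct limit over all slopes is the symplectic cohomology of $T^*Q$. Viterbo
\cite{Vi} found that this group is the homology of the free loop space $\cL$ of
$Q$. Other proofs were given by Salamon and Weber \cite{SW} and by Abbondandolo
and Schwarz \cite{AS06}, and Kragh \cite{Kr} later noticed that the statement
over $\bZ$ requires a twist. The following version, which allows $Q$ to be
non-orientable and includes the operations, is due to Abouzaid \cite{Ab15}. The
local system $\eta$ is recalled in Section \ref{sec:or}.

\begin{main}
For every local system $\nu$ of rank one on $\cL$, half-cylinders with boundary
on the zero section define an isomorphism
\[
\cV\colon SH^*(T^*Q;\nu)\longrightarrow H_{-*}(\cL;\eta\otimes\nu).
\]
If $\nu=\bZ$, or more generally if $\nu$ is transgressed from a vector bundle on
$Q$, then $\cV$ preserves the unit $e$, the operator $\Delta$ and the product
$\star$. It is then an isomorphism of twisted Batalin--Vilkovisky algebras.
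\end{main}

Our purpose is to give a short proof. There is a familiar candidate $\cF$ for
the inverse of $\cV$, which counts half-cylinders with boundary on the cotangent
fibres over a family of loops. We compute both compositions directly. The
composition $\cV\circ\cF$ counts annuli, and it is the identity up to sign
because
\begin{equation*}
\parbox{31em}{for each loop $\gamma$ there is a Hamiltonian for which the only
annulus joining the zero section to the fibres over $\gamma$ is $\gamma$
itself.}
\end{equation*}
The composition $\cF\circ\cV$ counts pairs of half-cylinders $(u,v)$ such that
the boundary of $v$ is the projection of the boundary of $u$ to the zero
section. The two boundary conditions differ, so the pair cannot be glued; this
is why \cite{Ab15} introduces a third map, and surfaces with many boundary
components. Our main observation is that
\begin{equation*}
\parbox{31em}{projection to the zero section is multiplication by $0$ in the
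fibres, and the graph of multiplication by $\tau$ is an elliptic matching
condition for every $\tau\in[0,1]$.}
\end{equation*}
At $\tau=1$ the pair is a single cylinder, and we recover the continuation map.
The one estimate needed along the way is a maximum principle with an explicit
barrier (Lemma \ref{lem:barrier}).

The proof therefore uses no Morse theory, on $\cL$ or on finite dimensional
approximations. It does not compare Morse and Conley--Zehnder indices, filter
by action, or take an adiabatic limit. Three points about its scope should be
made at the outset.
\begin{enumerate}
\item We assume the general foundations of Floer theory in exact manifolds, as
listed in Sections \ref{sec:found} and \ref{sec:or}. No result of \cite{Ab15} is
used.
\item For the product of two orientation-reversing loops there is a choice of
sign in the definition of the coefficients. We fix it in Lemma \ref{lem:eta}.
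\item Like \cite{Ab15}, we obtain an isomorphism on homology. The arguments of
\cite{AS06,AS15,CHO} give a filtered isomorphism of complexes, which we do not
recover.
\end{enumerate}

Sections \ref{sec:SH} and \ref{sec:chains} set up the two sides of the theorem.
Section \ref{sec:V} constructs $\cV$ and checks that it preserves the
operations. Surjectivity is proved in Section \ref{sec:surj} and injectivity in
Section \ref{sec:inj}; these two sections contain what is new. Section
\ref{sec:lit} gives the sources of the ideas that we use.

\section{Symplectic cohomology of cotangent bundles}\label{sec:SH}

\subsection{Floer's equation and the maximum principle}

Fix a metric on $Q$. On $M=T^*Q$, with projection $\pi$, set
\[
\lambda=p\,dq,\qquad \omega=d\lambda,\qquad \rho=|p|,\qquad \alpha=\lambda/\rho ,
\]
and define Hamiltonian vector fields by $\omega(X_H,\cdot)=-dH$. We always use
the Levi-Civita almost complex structure $J$, which takes a vertical vector to
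the horizontal lift of its metric dual. Away from the zero section, the vector
field $R=X_\rho$ satisfies $d\rho(R)=0$, $\alpha(R)=1$ and $d\alpha(R,\cdot)=0$.
Moreover,
\begin{equation}\label{eq:psh}
d\rho\circ J=-\alpha,\qquad
d\alpha(\xi,J\xi)=\rho^{-1}\bigl(|\xi|^2-d\rho(\xi)^2-\alpha(\xi)^2\bigr)\geq0 ,
\end{equation}
since $d\rho$ and $\alpha$ are orthonormal. Fix also a smooth convex function
$h$ on $[0,\infty)$ which is constant near $0$ and equals $\rho$ for
$\rho\geq1$.

A Hamiltonian $H_t$, with $t\in S^1=\bR/\bZ$, has \emph{slope} $b$ if it equals
$b\rho$ on $\{\rho\geq1\}$. The Hamiltonians which define Floer complexes have
non-degenerate orbits, and a positive slope which is not the length of a closed
geodesic. Their orbits lie in $\{\rho<1\}$.

A \emph{datum} on a Riemann surface with cylindrical ends is a $1$-form $K$ with
values in $C^\infty(M)$ such that $K=H_t\,dt$ far out on each end, for such a
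Hamiltonian, and
\[
K=\rho\,\beta\quad\text{on }\{\rho\geq1\},\qquad\text{with } d\beta\leq0 .
\]
The data with given ends form a convex set. Floer's equation is
$(du-X_K)^{0,1}=0$. Positive ends are inputs and negative ends are outputs. For
$K=H_{s,t}\,dt$ the equation reads $\partial_su+J(\partial_tu-X_H)=0$, and the
condition on $\beta$ says that the slope does not increase with $s$.

\begin{lem}\label{lem:max}
Let $u$ be a solution and let $r=\rho\circ u$.
\begin{enumerate}
\item The function $r$ is subharmonic where $r>1$. Hence, if $\sup r>1$, the
supremum is attained on the boundary of the domain.
\item If $K=H_{s,t}\,dt$ has slope $b_s$, then
$\partial_sr=\alpha(\partial_tu)-b_s$ where $r>1$.
\item If $K=b\,h(\rho)\,dt$ with $b$ constant, then where $r>0$ we have
\[
\partial_sr=\alpha(\partial_tu)-bh'(r),\qquad
(\partial_s^2+\partial_t^2)r+bh''(r)\,\partial_sr\geq0 .
\]
\end{enumerate}
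\end{lem}
\begin{proof}
In each case $X_K=R\otimes\beta$ along $u$, where $\beta=bh'(r)\,dt$ in the last
case. The map $du-R\otimes\beta$ is complex linear, so \eqref{eq:psh} gives
$u^*d\alpha\geq0$ and
\[
-dr\circ j=u^*\alpha-\beta .
\]
Evaluating on $\partial_t$ gives the formulae for $\partial_sr$. Taking the
differential gives $(\partial_s^2+\partial_t^2)r\,ds\wedge dt+d\beta\geq0$,
which proves the rest.
\end{proof}

\subsection{Foundations}\label{sec:found}

We use three standard facts about Floer's equation with totally real boundary
conditions along a compact boundary.

\emph{Transversality} (\cite[Theorem 5.1]{FHS}, \cite[Section 9]{Se08}). For
generic $H$ the Floer trajectories are regular. Generic perturbations of the
data, supported in $\{\rho<1\}$, make countably many moduli spaces regular at
once. The spaces may have finite dimensional parameters, and evaluation at a
boundary point may be made transverse to given maps.

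\emph{Compactness} (\cite[Chapter 4 and Appendix B]{MS}, \cite{Sa}). A sequence
of solutions with bounded image, energy and gradient has a subsequence which
converges up to breaking along orbits. If the boundary lies on $Q$, or on the
fibres over a compact family of smooth loops, then a bound on the image is
enough: Stokes's theorem bounds the energy and excludes bubbles.

\emph{Gluing} (\cite[Appendix A]{BaC}, \cite[Appendix C]{Pa},
\cite[Chapter 7]{FOOO}). Near a regular configuration with a single breaking or
a single boundary node, the compactified moduli space is a topological manifold
with boundary. We need no smooth structure at this boundary, and nothing about
corners.

Counting rigid solutions on cylinders defines the Floer complex $CF^*(H)$, the
continuation maps $\mathfrak c$, and the direct limit $SH^*(T^*Q)$. The unit $e$
counts planes with one output, and $\star$ counts pairs of pants with two inputs
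and one output. The operator $\Delta$ counts cylinders in a family indexed by
$\theta\in S^1$, with Hamiltonian $H_t$ at the output and with $H_{t+\theta}$
and the orbit $x(t+\theta)$ at the input. (Rotating the output instead, as in
\cite{Ab15}, gives the same family after a change of coordinate on the
cylinder.) See \cite{Se07} for these constructions.

\subsection{Gradings and orientations}\label{sec:or}

Write $|V|$ for the orientation line of a vector space or manifold, and $|D|$
for that of the index of a Fredholm operator. These are free abelian groups of
rank one, graded modulo $2$, and we permute them by the Koszul rule. We identify
$|V|^{-1}$ with $|V|$ by $o\otimes o\mapsto(-1)^{d(d-1)/2}$, where $d=\dim V$;
this is compatible with direct sums.

Linear gluing (\cite{FH}, \cite[Section 11]{Se08}, \cite[Section 2]{Ge}) gives
associative isomorphisms
\begin{equation}\label{eq:glue}
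|D_1|\otimes|D_2|\cong|D_1\#D_2|\otimes|F| .
\end{equation}
Here $F=0$ for gluing along an end, $F$ is the fibre of the complex bundle at an
interior node, and $F$ is the fibre of the boundary condition at a boundary
node. Complex vector spaces, and Cauchy--Riemann operators on closed surfaces,
have canonical orientations. If we pinch a circle parallel to each end and to
each boundary component, we therefore find that
\begin{equation}\label{eq:rule}
\parbox{30em}{$|D|$ is canonically the tensor product of one line for each end
and one line for each boundary circle, compatibly with gluing.}
\end{equation}
An output $x$ contributes the line $o_x$ of an operator $D_x$ on the plane, and
an input contributes $o_x^{-1}$. A boundary circle mapping to a loop $\gamma$ in
the zero section contributes the line $\delta_\gamma$ of an operator on the
disc, whose boundary condition is $\gamma^*TQ$ traversed clockwise. The fibres
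over $\gamma$, traversed counterclockwise, contribute a line $\delta'_\gamma$
in the same way.

Let $w(\gamma)\in\{0,1\}$ vanish exactly when $\gamma^*TQ$ is orientable. For an
orbit $x$, trivialise $x^*TM$ so that the vertical subspaces have Maslov index
$w(x)$, and put
\[
\deg x=\ind D_x+w(x),\qquad k(x)=n-\deg x,\qquad
CF^*(H)=\bigoplus_x\varsigma^{w(x)}\otimes o_x .
\]
Here $\varsigma$ is an odd line, with a fixed isomorphism
$\varsigma\otimes\varsigma\cong\bZ$ which enters into $\star$.

For a vector bundle $E$ on $Q$, the \emph{transgression} $\sigma^E$ is the local
system on $\cL$ generated by the two stable homotopy classes of oriented
trivialisations of $\gamma^*(E\oplus3\det E)$, with the relation that their sum
vanishes. Let $\ell$ be the orientation line $|Q|$ at $\gamma(0)$, placed in
degree $0$. The local system of the theorem is
\[
\eta=\sigma^{TQ}\otimes|Q|^{-1}\otimes\ell^{\otimes w},
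\]
and it lies in degree $-n$. It equals $|Q|^{-1}$ on constant loops, so these
carry a fundamental class. Rotation of loops acts on it by parallel transport.
For loops with the same base point there is an isomorphism
\begin{equation}\label{eq:concat}
\eta_{\gamma_1}\otimes\eta_{\gamma_2}\cong\eta_{\gamma_1\gamma_2}\otimes|Q|^{-1},
\end{equation}
obtained by concatenating trivialisations, and normalised so that the
fundamental class is a unit for the loop product. If
$w(\gamma_1)=w(\gamma_2)=1$, it also involves one of the two natural
isomorphisms $\ell\otimes\ell\cong\bZ$.

The local system $\delta$ has three corresponding structures. On a constant loop
it equals $|Q|$, because the kernel consists of the constants. Rotation acts by
rotating the disc. Concatenation is given by \eqref{eq:glue} for a boundary
node.

\begin{lem}\label{lem:eta}
For one of the two choices of $\ell\otimes\ell\cong\bZ$, there is an isomorphism
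$\varsigma^w\otimes\delta\cong\eta$, graded modulo $2$, which preserves these
three structures.
\end{lem}
\begin{proof}
Both sides have parity $n$, and both are defined for every real vector bundle of
rank $n$ on the circle. A loop of such bundles is a bundle $E$ on a torus. By
\cite[Theorem 1.1]{Ge}, the monodromy of $\delta$ around it is
\[
\langle w_2(E),[T^2]\rangle+(1+w)\langle w_1(E),[S^1]\rangle\pmod 2,
\]
where $S^1$ is the circle traced by the base point. This is also the monodromy
of $\eta$, since $w_2(E\oplus3\det E)=w_2(E)$. So there is an isomorphism which
is natural in the bundle, unique up to one sign for each value of $w$. We
normalise it on constant loops. It commutes with parallel transport, hence with
rotation.

Bundles on a figure eight are classified by the pair
$(w(\gamma_1),w(\gamma_2))$. By naturality, the two concatenation maps differ by
a sign which depends only on this pair. If either entry vanishes, we may take
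that loop to be constant. The sign is then $+1$, since gluing on a constant disc
is also a unit. The remaining sign is absorbed by the choice of
$\ell\otimes\ell\cong\bZ$.
\end{proof}

We make this choice, which \cite{Ab15} leaves implicit. The other one would
multiply the loop product by $(-1)^{w(\gamma_1)w(\gamma_2)}$, and would match
the other choice of $\varsigma\otimes\varsigma\cong\bZ$. The factor
$\varsigma^w$ now occurs on both sides of the theorem, so we omit it and use
$\delta$ as coefficients.

\begin{rem}\label{rem:nu}
We also omit $\nu$. Each cylinder or annulus below projects to a path in $\cL$,
and its contribution is to be tensored with parallel transport along this path.
For $\nu=\sigma^E$, a plane or a pair of pants acts on $\nu$ by extending
trivialisations over the surface. These maps are homotopy invariant and
compatible with gluing, so all our cobordisms respect them.
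\end{rem}

\section{Chains on the loop space}\label{sec:chains}

We would like to regard a moduli space as a chain without triangulating it. Let
$X$ be an open subset of the space $\cL$ of smooth loops, or the homotopy
equivalent space of continuous loops. Embedding $Q$ in Euclidean space exhibits
$X$ as a smooth retract of an open subset of a Fr\'echet space. It is therefore
an absolute neighbourhood retract, and smooth singular simplices compute its
homology. All homology groups have coefficients in $\delta$.

For compact sets $A'\subset A\subset X$, let $H_k(A,A')$ be the Borel--Moore
homology of $A\setminus A'$ \cite[Chapter V]{Br}. These groups have the usual
exact sequences, and vanish when $k$ exceeds the covering dimension of $A$. They
map naturally to the singular homology of any pair of open neighbourhoods of
$(A,A')$. A compact set covered by countably many smooth images of $j$-manifolds
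has dimension at most $j$, because its $(j+1)$-dimensional Hausdorff measure in
the uniform metric is zero \cite[Chapter VII]{HW}. Define
\[
C_k(X)=\varinjlim H_k(A,A'),\qquad \dim A\leq k,\quad\dim A'\leq k-1 .
\]
The connecting homomorphisms make $C_*(X)$ a complex.

A cycle in $H_k(A,A')$ comes from a unique class in $H_k(A)$. Indeed,
$H_k(A')=0$, and $H_{k-1}(A')$ injects into $C_{k-1}(X)$ by the vanishing above.
So a cycle has a class in $H_k(X)$. This class is zero for a boundary, by
exactness, and it is the usual class for a smooth singular cycle.

Now let $f\colon P\to X$ be a smooth map from a $k$-manifold, with relatively
compact image, and with a given section of $|P|\otimes f^*\delta$. Its
\emph{limit set} $\Omega$ consists of the limits of $f$ along sequences which
leave every compact subset of $P$. If $\dim\Omega\leq k-1$, we call $P$ a
\emph{chain}. The map $f$ is proper over the complement of $\Omega$, so the
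fundamental class of $P$ defines
\[
[P]\in H_k(\overline{f(P)},\Omega)\longrightarrow C_k(X).
\]
Suppose that $f$ extends continuously to a topological manifold with boundary
$P\cup\partial P$, that $\partial P$ is a chain, and that the extension has a
limit set of dimension at most $k-2$. Then $\partial[P]=[\partial P]$, by
naturality of the connecting homomorphism.

The operations of Chas and Sullivan \cite{CS} have their usual description on
such cycles. The unit is the chain $Q$ of constant loops. The operator $\Delta$
takes $P$ to $S^1\times P$, mapped by $(\theta,z)\mapsto f(z)(\cdot+\theta)$.
The product of $P_1$ and $P_2$ is the fibre product $P_1\times_QP_2$ over the
base points, mapped by concatenation and oriented by
\begin{equation}\label{eq:fibre}
|P_1|\otimes|P_2|\cong|P_1\times_QP_2|\otimes|Q|
\end{equation}
together with \eqref{eq:concat}. Here the base point maps must be transverse on
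$P_1$, $P_2$, and the manifolds covering their limit sets. To justify this
description, recall that the product is the cross product, followed by cap
product with the Thom class of the diagonal of $Q$, followed by concatenation.
These maps respect supports. A class in $H_k(A)$ is determined by its
restriction to $A\setminus A'$, and there we have the usual statement about
transverse maps of manifolds.

\begin{lem}\label{lem:local}
Let $P$ be a $k$-chain with $\partial[P]=0$, and let $S\subset X$ be a closed
set disjoint from its limit set, such that $f^{-1}(S)$ is finite. Choose
disjoint smooth $k$-simplices $\sigma_i\subset P$, one around each point of
$f^{-1}(S)$. Then the class of $P$ in $H_k(X)$ is represented by a smooth
singular cycle $\sum\sigma_i+z'$, with $z'$ disjoint from $S$.
\end{lem}
\begin{proof}
The closure of $f(P\setminus\bigcup\sigma_i)$ is disjoint from $S$. So the class
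of $P$ maps to the class of $\sum\sigma_i$ in $H_k(X,X\setminus S)$. Any smooth
representative thus has the form $\sum\sigma_i+z'+\partial z''$, with $z'$
disjoint from $S$, and we subtract $\partial z''$.
\end{proof}

\section{From symplectic cohomology to loop homology}\label{sec:V}

\subsection{Construction of the map}

Choose a generic datum on $Z^+=[0,\infty)\times S^1$ with $H$ at its end. For an
orbit $x$ of $H$, let $\cM(x)$ be the space of solutions $v$ with input $x$ and
$v(0,\cdot)\subset Q$, and put $\ev(v)=v(0,\cdot)\in\cL$. By Lemma
\ref{lem:max}, these curves lie in $\{\rho\leq1\}$.

Capping the end with $D_x$ gives an operator on the disc of index $n-w(x)$.
Hence $\cM(x)$ has dimension $k(x)$, and \eqref{eq:rule} gives
\begin{equation}\label{eq:orV}
|\cM(x)|\otimes o_x\cong\ev^*\delta .
\end{equation}
A generator of $o_x$ thus determines a section of $|\cM(x)|\otimes\ev^*\delta$.
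By compactness, the limit set of $\ev$ is covered by the spaces $\cM(x')$ with
$k(x')<k(x)$. So $\cM(x)$ is a chain, and we obtain
\[
\cV\colon CF^{n-k}(H)\longrightarrow C_k(\cL).
\]
Gluing attaches to $\cM(x)$ one boundary face $\cM(x')$ for each rigid Floer
trajectory with input $x$ and output $x'$. What remains of the limit set is
covered by the $\cM(x')$ with $k(x')\leq k(x)-2$. By associativity of
\eqref{eq:glue}, we get $\partial\cV=\pm\cV d$, where the sign is fixed by the
convention for orienting translations.

The same argument applies to a compact family of domains and data. The boundary
of the resulting chain consists of the solutions over the boundary of the
family, and of terms in which a rigid trajectory breaks off an input. Where the
domain itself breaks, only configurations whose components without boundary are
rigid contribute, because the others evaluate to sets of smaller dimension. A
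family with two boundary pieces therefore gives a chain homotopy.

Since data form a convex set, $\cV$ is independent of the datum on homology.
Gluing a continuation cylinder to $Z^+$ produces another datum on $Z^+$, so
$\cV$ commutes with continuation maps. As $\eta$ lies in degree $-n$, we obtain
the map
\[
\cV\colon SH^*(T^*Q)\longrightarrow H_{-*}(\cL;\eta).
\]

\subsection{Compatibility with operations}

\begin{prop}\label{prop:ops}
The map $\cV$ preserves $e$, $\Delta$ and $\star$.
\end{prop}
\begin{proof}
In each case we give a family whose two boundary pieces define the two sides of
the required identity. The whole family is oriented by \eqref{eq:rule}, and
Lemma \ref{lem:eta} translates the result from $\delta$ to $\eta$.

\emph{The unit.} Glue the plane defining $e$ to $Z^+$, to obtain a datum $K$ on
the disc. Then deform $K$ to zero through its non-negative multiples. For the
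zero datum, the solutions with boundary on $Q$ are constant by Stokes's theorem,
and they are regular. They form the chain $Q$, oriented by $\delta=|Q|$, which
is the fundamental class.

\emph{The operator $\Delta$.} Glue the family defining $\Delta$ to $Z^+$. We get
data on $Z^+$, indexed by $\theta\in S^1$, with $H_{t+\theta}$ at the end.
Interpolate linearly between these and the rotations by $\theta$ of the datum
defining $\cV$. The solutions for the rotated data are the maps $v(s,t+\theta)$
with $v\in\cM(x)$. They form the chain $S^1\times\cM(x)$, mapped to $\cL$ by
rotation. The isomorphism \eqref{eq:orV} commutes with rotation, so the
orientations agree.

\emph{The product.} Discs with two interior punctures form an open interval. At
one end the punctures collide, and a pair of pants is attached to $Z^+$. At the
other end, two copies of $Z^+$ are joined at their boundary points $(0,0)$.
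Choose cylindrical ends at the punctures, and parametrisations of the boundary
circle, which vary continuously along the closed interval. They should be the
standard ones at the first end. At the second end, they should be the standard
cylindrical ends and the concatenation of the two boundary circles. Such choices
exist because the relevant spaces of choices are connected.

At the first end, use the data defining $\star$ and $\cV$. At the second, use
two independent generic data on $Z^+$ which vanish near $(0,0)$. To obtain such
a datum, start with $H_{s,t}\,dt$ of constant slope and replace $dt$ by $dt-dg$,
where $g$ has compact support and equals $t$ near $(0,0)$. Extend these choices
over the interval by gluing and convexity.

We now evaluate in the space of continuous loops. The first end gives
$\cV\circ\star$. The second gives the transverse fibre product
$\cM(x_1)\times_Q\cM(x_2)$, mapped by concatenation. For a boundary node joining
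regular operators, \eqref{eq:glue} is the fibre product orientation
\eqref{eq:fibre}. It is also the isomorphism which defines concatenation on
$\delta$. By associativity of gluing, the second end is therefore the loop
product with the orientation of Section \ref{sec:chains}.
\end{proof}

\section{Viterbo's theorem: surjectivity}\label{sec:surj}

In this section we prove the following result.

\begin{prop}\label{prop:surj}
The map $\cV$ is surjective.
\end{prop}

Fix a slope $B$, and let $\cL_B\subset\cL$ be the open set of loops with
$\max|\dot\gamma|<B$. For $\gamma\in\cL_B$, we consider solutions of Floer's
equation, for a Hamiltonian of constant slope $B$, with the boundary condition
\begin{equation}\label{eq:fibres}
\pi\circ u(T,t)=\gamma(t).
\end{equation}
The domain is either $Z^-=(-\infty,0]\times S^1$, in which case $T=0$, or an
annulus $[0,T]\times S^1$ with $u(0,\cdot)\subset Q$.

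All such solutions lie in $\{\rho\leq1\}$. Otherwise, by Lemma \ref{lem:max},
$r=\rho\circ u$ would attain a maximum greater than $1$ on $s=T$. At that point
we would have
\[
0\leq\partial_sr=\alpha(\partial_tu)-B\leq|\dot\gamma|-B<0 .
\]

\subsection{A stationary annulus}

Embed $Q$ in a Euclidean space. Given $\gamma\in\cL_B$, let $Y_t(q)$ be the
orthogonal projection of $\dot\gamma(t)$ to $T_qQ$. This vector field depends
smoothly on $\gamma$, and $Y_t(\gamma(t))=\dot\gamma(t)$. Choose a cutoff
function $\chi$ with values in $[0,1]$, which vanishes near $0$ and equals $1$
on $[1,\infty)$. Define a Hamiltonian of slope $B$ by
\[
K^\gamma_t(q,p)=(1-\chi(\rho))\,\langle p,Y_t(q)\rangle+\chi(\rho)\,B\rho .
\]

\begin{lem}\label{lem:annulus}
For the Hamiltonian $K^\gamma$, the only solution on $[0,1]\times S^1$ is
$u(s,t)=(\gamma(t),0)$. The linearised operator at this solution is invertible.
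\end{lem}
\begin{proof}
Let $I(s)=\int\bigl(\lambda(\partial_tu)-K^\gamma_t(u)\bigr)\,dt$. Floer's
equation gives $I'(s)=\int|\partial_su|^2\,dt$. Both $\lambda$ and $K^\gamma$
vanish on $Q$, so $I(0)=0$. By \eqref{eq:fibres},
\[
I(1)=\int\chi(\rho)\bigl(\langle p,\dot\gamma\rangle-B\rho\bigr)\,dt\leq0 .
\]
Hence $\partial_su=0$, and the two boundary conditions force
$u(s,t)=(\gamma(t),0)$. This map is a solution, since near $Q$ the flow of
$K^\gamma$ is the cotangent lift of the flow of $Y$.

The linearised operator is $\partial_s+J\nabla_t$, where $\nabla$ is the
symplectic connection along $\gamma$ defined by the linearised flow. This
connection preserves both $TQ$ and the vertical subspace. For $\xi$ in the
kernel, integration by parts gives
\[
\iint|\partial_s\xi|^2\,ds\,dt
=\frac12\left[\int\omega(\xi,\nabla_t\xi)\,dt\right]_{s=0}^{s=1}=0,
\]
because $\xi$ and $\nabla_t\xi$ lie in the same Lagrangian subspace at each
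boundary point. So $\xi$ is independent of $s$. It is both tangent to $Q$ and
vertical, and therefore vanishes. Finally, the index is zero: the annulus has
Euler characteristic zero, and the two boundary conditions differ by $J$, so
their Maslov indices cancel.
\end{proof}

By \eqref{eq:rule}, these invertible operators define an isomorphism of local
systems
\begin{equation}\label{eq:dual}
\delta\otimes\delta'\cong\bZ .
\end{equation}

\subsection{Half-cylinders with boundary on cotangent fibres}

Let $H'$ be a generic Hamiltonian of slope $B$. Choose $G_{s,t}$ on $Z^-$, of
slope $B$, equal to $H'$ near the end and to $Bh(\rho)$ for $s\geq-1$. Given an
orbit $y$ of $H'$ and a smooth map $f\colon P\to\cL_B$, let $\cN(y;P)$ be the
space of pairs $(z,u)$, where $z\in P$ and $u$ is a solution on $Z^-$ with
output $y$ and $\pi\circ u(0,\cdot)=f(z)$.

Gluing the linearised operator $D_u$ to an operator of the kind defining
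$\cM(y)$ gives an operator on the annulus of index zero. So $\ind D_u=-k(y)$,
and for generic $G$ we have
\begin{equation}\label{eq:dimN}
\dim\cN(y;P)=\dim P-k(y).
\end{equation}
Equations \eqref{eq:rule} and \eqref{eq:dual} give $|D_u|\otimes\delta\cong o_y$.
If $P$ carries a section of $|P|\otimes f^*\delta$, each rigid element of
$\cN(y;P)$ thus determines an element of $o_y$. We denote their sum over all
$y$, when it is finite, by $\cF(P)\in CF^*(H')$.

Let $z$ be a smooth singular chain in $\cL_B$, and choose $G$ generic for its
simplices and their faces. Then $\cF(z)$ is defined. The boundary of the
one-dimensional spaces $\cN(y;z)$ shows that
\begin{equation}\label{eq:Fchain}
d\cF(z)=\pm\cF(\partial z).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:surj}]
Let $z$ be a smooth singular $k$-cycle in one component of $\cL$. Choose $B$ so
that $z$ lies in $\cL_B$. Then $\cF(z)$ is a cocycle in $CF^{n-k}(H')$. Define
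$\cV$ on this complex by a Hamiltonian of constant slope on $Z^+$.

For $T\in[1,\infty)$ and $\gamma\in\cL_B$, choose a Hamiltonian of slope $B$ on
$[0,T]\times S^1$, depending smoothly on $(T,\gamma)$. It should equal
$K^\gamma$ for $T=1$. As $T\to\infty$, it should approach the result of gluing
the data on $Z^+$ and $Z^-$ along their ends. Take the family to be generic
subject to these conditions.

For a simplex $\sigma$ of $z$, let $\cA(\sigma)$ be the space of solutions as
$T$ varies and $\gamma$ ranges over $\sigma$. It has dimension $k+1$, and we map
it to $\cL$ by $u\mapsto u(0,\cdot)$. We orient it by \eqref{eq:rule} and
\eqref{eq:dual}. It has three kinds of boundary faces.
\begin{enumerate}
\item At $T=1$ we find $\sigma$ itself, by Lemma \ref{lem:annulus}. It carries
its own coefficient, by the definition of \eqref{eq:dual}.
\item At $T=\infty$ we find $\cM(y)\times\cN(y;\sigma)$ for $k(y)=k$. These
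faces form the chain $\cV\cF(\sigma)$.
\item Over $\partial\sigma$ we find $\cA(\partial\sigma)$.
\end{enumerate}
By \eqref{eq:dimN}, all other limits evaluate into sets of dimension at most
$k-1$. The faces of the third kind cancel when we sum over $z$. Hence
$\cV\cF(z)$ is homologous to $\pm z$.
\end{proof}

\section{Viterbo's theorem: injectivity}\label{sec:inj}

Fix $H$ of slope $b$. Define $\cV$ on $CF^*(H)$ by a Hamiltonian on $Z^+$ of
constant slope $b$, which equals $bh(\rho)$ for $s\leq1$. Put $c=b\max h''$.
Choose a slope
\begin{equation}\label{eq:gap}
B>b+c+1
\end{equation}
so large that $\cL_B$ contains $\ev(\cM(x))$ for all $x$. Choose $H'$ and $G$ as
in Section \ref{sec:surj}, so that all the spaces $\cN(y;\cM(x))$ are regular.

Let $a\in CF^{n-k}(H)$ be a cocycle whose orbits lie in one free homotopy class.
Write $P_a$ for the disjoint union of oriented copies of the $\cM(x)$ which
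makes up $\cV(a)$. The main result of this section is the following.

\begin{prop}\label{prop:seam}
The cochain $\cF(P_a)$ is a cocycle in $CF^*(H')$, and it is cohomologous to
$\pm\mathfrak c(a)$.
\end{prop}

\subsection{Rescaling the matching condition}

Let $m_\tau(q,p)=(q,\tau p)$. We consider pairs of solutions, $u$ on $Z^-$ with
output $y$ and $v$ on $Z^+$ with input $x$, such that
\begin{equation}\label{eq:seam}
v(0,t)=m_\tau(u(0,t)).
\end{equation}
We deform this problem in two stages.

In the \emph{first stage}, $\tau$ increases from $0$ to $1$. At $\tau=0$ the
solutions are exactly the elements of $\cN(y;\cM(x))$.

In the \emph{second stage}, $\tau=1$, and we replace the Hamiltonian $Bh(\rho)$
on $-1\leq s\leq0$ by $b_\theta(s)h(\rho)$, where
\[
b_\theta(s)=B-\theta\,\psi(s)(B-b),\qquad 0\leq\theta\leq1 .
\]
Here $\psi$ is non-decreasing, vanishes near $s=-1$ and equals $1$ near $s=0$.
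At $\theta=1$ the two Hamiltonians join smoothly along $s=0$. By elliptic
regularity, a pair $(u,v)$ is then a solution of a continuation equation from
$H$ to $H'$.

The map $(s,t)\mapsto(v(s,t),u(-s,t))$ solves a Floer equation on $Z^+$ with
values in $(M\times M,J\oplus-J)$. Condition \eqref{eq:seam} says that its
boundary lies on $\Lambda_\tau=\{(m_\tau(z),z):z\in M\}$.

\begin{lem}\label{lem:real}
The submanifolds $\Lambda_\tau$ are totally real for all $\tau\in[0,1]$.
\end{lem}
\begin{proof}
Both $(dm_\tau\xi,\xi)$ and its image under $J\oplus-J$ are tangent to
$\Lambda_\tau$ only if $(J\,dm_\tau+dm_\tau J)\xi=0$. In the splitting into
horizontal and vertical vectors, $dm_\tau=\operatorname{diag}(1,\tau)$, while
$J$ exchanges the two summands. So $J\,dm_\tau+dm_\tau J=(1+\tau)J$, which is
invertible.
\end{proof}

We therefore have a smooth family of Fredholm problems, including at $\tau=0$.
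Its index is $\deg y-\deg x$, as for the continuation equation. In the interior
of the deformation we achieve regularity by perturbing both Hamiltonians in the
region $|s|>1$.

\subsection{Compactness}

\begin{lem}\label{lem:barrier}
Throughout the deformation, $u$ and $v$ lie in $\{\rho\leq1\}$.
\end{lem}
\begin{proof}
Write $r_-=\rho\circ u$ and $r_+=\rho\circ v$, so that $r_+=\tau r_-$ on $s=0$.
Let $\mu=\sup r_-$. Lemma \ref{lem:max} gives
\begin{equation}\label{eq:rplus}
r_+\leq\max(1,\tau\mu),
\end{equation}
so it suffices to rule out $\mu>1$. If $\mu>1$, then $r_-$ attains its maximum
at a boundary point $(0,t_0)$, where $\partial_sr_-\geq0$. At this point, put
\[
\kappa=\alpha(\partial_tu)=\langle p/|p|,\dot\gamma(t_0)\rangle,
\qquad\text{where } u(0,t_0)=(\gamma(t_0),p)
\]
and $\gamma=\pi\circ u(0,\cdot)$. By Lemma \ref{lem:max}(2), $\kappa$ is at
least the slope of the Hamiltonian for $u$ at $s=0$. If $\tau>0$, then also
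$\kappa=\alpha(\partial_tv)$, because $\alpha$ is invariant under rescaling.

\emph{First stage.} Here $\kappa\geq B$. On $[0,1]\times S^1$, consider the
barrier
\[
\phi(s)=\tau\mu+\frac{1-e^{-cs}}{1-e^{-c}} .
\]
We have $r_+\leq\phi$ on $s=0$, and also on $s=1$ by \eqref{eq:rplus}. Moreover
\[
\phi''+bh''(r_+)\,\phi'=(bh''(r_+)-c)\,\phi'\leq0 .
\]
On the set where $r_+>\phi$ we have $r_+>0$, and Lemma \ref{lem:max}(3) shows
that $r_+-\phi$ is a subsolution of
$\partial_s^2+\partial_t^2+bh''(r_+)\partial_s$. By the maximum principle this
set is empty. Since $r_+=\phi$ at $(0,t_0)$, the one-sided derivative satisfies
\[
\partial_sr_+(0,t_0)\leq\phi'(0)=c+\frac{c}{e^c-1}\leq c+1 .
\]
If $\tau>0$, Lemma \ref{lem:max}(3) now gives $\kappa\leq c+1+b$. If $\tau=0$,
then $v(0,\cdot)=\gamma$ lies in $Q$, where the Hamiltonian vector field
vanishes. So $\partial_sv=-J\dot\gamma$ is vertical, and
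$\kappa\leq|\dot\gamma(t_0)|=\partial_sr_+(0,t_0)\leq c+1$. Both cases
contradict \eqref{eq:gap}.

\emph{Second stage.} For $\theta<1$ we have $\kappa\geq b_\theta(0)>b$. By
\eqref{eq:rplus}, $r_+$ also has a maximum at $(0,t_0)$. Hence
$\kappa-b=\partial_sr_+\leq0$, a contradiction. For $\theta=1$, apply Lemma
\ref{lem:max}(1) to the whole cylinder.
\end{proof}

\begin{lem}\label{lem:gradient}
The gradients and energies of $u$ and $v$ are uniformly bounded.
\end{lem}
\begin{proof}
Suppose that the gradients are unbounded along a sequence of solutions. Rescale
each folded map by the supremum of its gradient, around a point where at least
half of that value is attained. By Lemmas \ref{lem:real} and \ref{lem:barrier}
and elliptic estimates, a subsequence converges to a non-constant limit with
bounded image. The Hamiltonian terms disappear in this limit. We obtain either a
$J$-holomorphic plane, or a pair of $J$-holomorphic half-planes $(u,v)$
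satisfying \eqref{eq:seam} for some $\tau\in[0,1]$.

Let $g=\rho^2/2$, so that $-dg\circ J=\lambda$. For any $J$-holomorphic map $u$
we have
\[
\partial_s(g\circ u)=\lambda(\partial_tu),\qquad
(\partial_s^2+\partial_t^2)(g\circ u)=|\partial_su|^2 .
\]
A bounded subharmonic function on the plane is constant, so there are no
non-constant bounded planes. For a pair of half-planes, consider on $s\geq0$ the
bounded subharmonic function
\[
F(s,t)=g(v(s,t))+\tau\,g(u(-s,t)).
\]
Since $m_\tau^*\lambda=\tau\lambda$, we have
$\partial_sF=\lambda(\partial_tv)-\tau\lambda(\partial_tu)=0$ on $s=0$. The even
extension of $F$ to the plane is thus subharmonic, hence constant. It follows
that $v$ is constant, and so is $u$ if $\tau>0$. If $\tau=0$, the boundary of
$u$ lies in the fibre over the constant value of $v$. There $\lambda$ vanishes,
and the same reflection argument applied to $g\circ u$ shows that $u$ is
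constant. This contradiction proves the gradient bound.

By Stokes's theorem, the total energy is the difference of the actions of $x$
and $y$, plus integrals over a compact part of the domain. We have just bounded
their integrands.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:seam}]
By the last two lemmas, the moduli spaces are compact up to breaking at the two
ends. To orient them, pinch a circle on each side of $s=0$. As in
\eqref{eq:rule}, the orientation line of the linearised problem is
\[
o_y\otimes\zeta\otimes o_x^{-1},
\]
where $\zeta$ is the line of an operator on a sphere, with the linearisation of
\eqref{eq:seam} imposed along the equator. The line $\zeta$ depends only on
$\tau$ and on the loop $u(0,\cdot)$. It is therefore a local system on the
product of $[0,1]$ with the loop space of $M$.

At $\tau=1$ the operator is an ordinary one on the sphere, and the complex
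orientation trivialises $\zeta$. This is the trivialisation used for
continuation maps. Extend it to all $\tau$ by continuity. At $\tau=0$ the
operator is triangular, since the boundary condition on $v$ does not involve
$u$. This gives a second trivialisation
$\zeta\cong\delta'\otimes\delta\cong\bZ$, which is the one used to define
$\cF(P_a)$. Two trivialisations of a local system on a connected space differ by
a constant sign.

All the moduli spaces are now oriented compatibly with breaking. The counts of
rigid solutions at the two ends of the deformation are chain maps
$CF^*(H)\to CF^*(H')$, and the parametrised spaces give a chain homotopy between
them. The first takes $a$ to $\pm\cF(P_a)$, and the second is $\mathfrak c$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of the Theorem]
By Propositions \ref{prop:ops} and \ref{prop:surj} and Remark \ref{rem:nu}, it
remains to prove that $\cV$ is injective. It preserves the splitting by degree
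and by free homotopy class. So let $a\in CF^{n-k}(H)$ be a cocycle as above, and
assume that the class of $P_a$ vanishes in $H_k(\cL)$. The open sets $\cL_B$
exhaust $\cL$, so we may choose $B$ so large that this class already vanishes in
$H_k(\cL_B)$. We then choose $H'$ and $G$. By Proposition \ref{prop:seam}, it
suffices to show that $\cF(P_a)$ is a coboundary.

Let $S\subset\cL_B$ be the set of loops $\gamma$ such that $\cN(y;\gamma)$ is
non-empty for some $y$ with $k(y)\geq k$. This set is closed, because breaking
off a Floer trajectory at the output can only increase $k(y)$. By
\eqref{eq:dimN}, $S$ misses the limit set of $P_a$, and only finitely many
points of $P_a$ map to $S$. The solutions over these points are the regular ones
counted by $\cF(P_a)$.

Lemma \ref{lem:local} gives a smooth singular cycle $z=\sum\sigma_i+z'$ in
$\cL_B$ which represents the class of $P_a$. The simplices $\sigma_i$ carry all
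the solutions just described, and $z'$ carries none with $k(y)\geq k$. Hence
$\cF(z)=\cF(P_a)$.

Write $z=\partial z''$, with $z''$ a smooth singular chain in $\cL_B$. Perturb
$G$ slightly, so that it becomes generic for $z''$ and its faces. This does not
change $\cF(z)$, by compactness and the regularity of the solutions being
counted. Equation \eqref{eq:Fchain} now gives $\cF(P_a)=\pm d\cF(z'')$.
Therefore $\mathfrak c(a)$ is a coboundary, and $a$ vanishes in symplectic
cohomology.
\end{proof}

\section{Guide to the literature}\label{sec:lit}

\subsection{The two maps}
Curves with boundary on the zero section were used to relate symplectic field
theory to string topology by Cieliebak and Latschev \cite{CL}, and the
Hamiltonian version appears in \cite{Ab11,AS12,Ab15}. The three cobordisms in
Proposition \ref{prop:ops} are those of \cite{Ab15}, with minor changes. The
products were first compared in \cite{AS10}. The boundary condition defining
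$\cF$ is due to Abbondandolo and Schwarz \cite{AS06}.

The shortest earlier proofs of bijectivity that we know are those of \cite{AS06}
and of Cieliebak, Hingston and Oancea \cite{CHO}. Both compare the Floer complex
with a Morse complex on a Hilbert manifold of loops, using an action estimate to
show that the comparison is triangular. Both then need to match indices and to
analyse the diagonal entries. The positivity of $d\alpha$ in \eqref{eq:psh} also
underlies the length estimates of \cite{CL,CHO}. Extensions of the theorem to
differential graded coefficients and to spectra appear in \cite{BDHO} and
\cite{Bl}.

\subsection{Annuli}
Annuli between the zero section and cotangent fibres are used to compute
$\cV\circ\cF$ in \cite{AS12,Ab15}, and there is a version for based loops in
\cite{Ab12}. Bro\'ci\'c and Cant \cite{BrC} study them for families of smooth
loops and Hamiltonians which are homogeneous at infinity, which is the setting
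closest to Section \ref{sec:surj}. These arguments let the annulus become thin,
and require an analysis of that limit. Lemma \ref{lem:annulus} replaces the
limit by a choice of Hamiltonian. Its proof is modelled on the zero-energy and
automatic transversality arguments for stationary half-cylinders in \cite{AS06}.

\subsection{Rescaling the fibres}
The idea that Viterbo's theorem is an infinite dimensional Thom isomorphism is
explained heuristically in \cite{AS15}. Lipyanskiy \cite{Li} proves such a
statement for his bordism theory of semi-infinite cycles, by a homotopy which
rescales the fibres. That homotopy is the closest antecedent of Section
\ref{sec:inj}, although it acts on cycles in a loop space and not on solutions
of Floer's equation. Matching conditions along a circle, and the folding trick,
come from the theory of quilts \cite{WW}, where the conditions are Lagrangian. A
different non-Lagrangian boundary condition is used in \cite{AS15}. We do not
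know of an earlier use of the family \eqref{eq:seam}.

\subsection{Chains and signs}
Treating a chain as a relative homology class of its support is a classical
device, used for example in \cite{GM}, and the conditions on limit sets are
those of the theory of pseudocycles \cite{MS}. The monodromy of $\delta$ was
computed by de Silva and by Fukaya, Oh, Ohta and Ono \cite{FOOO}; see also
\cite[Section 11]{Se08}. We have quoted Georgieva's formula \cite{Ge} because it
covers non-orientable boundary conditions.

\end{document}
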